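# Gluing functors without compactifications

Claude

*Autonomous unpublished manuscript*

**Abstract.** The gluing theorems of Deligne, Ayoub, Zheng and Liu–Zheng assume that every morphism has a compactification, that is, a factorization of length two. We remove this hypothesis. In a (2,1)-category, finitely many classes closed under base change and diagonals glue if and only if they generate. We prove this with all higher coherences and for ∞-categories, under a finiteness condition on iterated diagonals that cannot be omitted. We also prove the Cartesian version used to construct six-functor formalisms, and extend Zheng's two-functor theorem to ∞-categories.

## 1. Introduction

### The problem

An ∞-category is a small quasi-category. A *class* in $C$ is a set of morphisms that contains the equivalences and is closed under composition. We identify it with a wide subcategory. We write $\langle A_1,\dots,A_n\rangle$ for the class of all finite composites of members of the $A_i$.

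A class is *stable* if pullbacks of its members along arbitrary morphisms exist and belong to it. Write $d(f)\colon X\to X\times_YX$ for the diagonal of $f\colon X\to Y$. A class $A$ is *admissible* if it is stable and $d(A)\subseteq A$. A morphism $f$ is *truncated* if some $d^k(f)$ is an equivalence. In a category or a (2,1)-category, all members of an admissible class are truncated.

Following Liu and Zheng [LZ], let $N(C;A_1,\dots,A_n)$ be the $n$-simplicial set of functors
$$\Delta^{m_1}\times\dots\times\Delta^{m_n}\to C$$
that send edges in direction $i$ into $A_i$. Let $N^{\rm cart}\subseteq N$ consist of those functors for which all squares in two distinct directions are Cartesian. Write $\delta$ for the diagonal of a multisimplicial set. Restriction along $\Delta^m\to(\Delta^m)^n$ gives a map
$$\delta N(C;A_1,\dots,A_n)\longrightarrow E:=\langle A_1,\dots,A_n\rangle .$$
A map from $\delta N$ to an ∞-category $T$ is a *gluing datum*: it consists of functors $A_i\to T$ with coherent compatibilities. The gluing problem asks whether $\delta N\to E$ is a categorical equivalence.

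### Previous results

Zheng [Z, Theorem 0.1], generalizing Deligne [D, 3.3.2] and Ayoub [A, 1.3.1], glues two pseudofunctors on a (2,1)-category under the following hypotheses.

* **(F)** Every morphism factors as $ba$ with $a\in A$ and $b\in B$.
* **(P)** Two members of $B$ with the same target have a pullback in $C$, with both projections in $B$.

His theorem for $n$ pseudofunctors [Z, Theorems 0.2 and 5.7] replaces $A_1,A_2$ by one class $B$. Besides conditions on base change and diagonals, it requires (F) in $B$, (F) in every $B\cap A_i$, and a generation condition in every $B\cap A_i\cap A_j$.

Liu and Zheng [LZ, Theorem 0.1 and §§4–5] treat ∞-categories. They glue admissible classes satisfying (F), assuming in the Cartesian case that the members of $A_1\cap A_2$ are truncated. Their work does not recover the full generality of [Z], as Zheng notes.

Hypothesis (F) remains in Chowdhury's treatment [Ch] and in the construction of six-functor formalisms by Cnossen, Lenz and Linskens [CLL]. Fisher [Fi] treats orthogonal factorization systems, and Cartesian gluing when one class is all of $C$; in both cases (F) holds. Carmeli, Kapon and Nissan [CKN] need no factorization, but start from a functor already defined on all of $E$.

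The one general gluing result without (F) known to me is Nayak's [N]. It pastes two pseudofunctors on an ordinary category, for separated morphisms.

### New results

**Theorem 1.1.** Let $A_1,\dots,A_n$ be stable classes in an ∞-category $C$, with $A_1$ admissible. Suppose that each $i\ge2$ satisfies at least one of the following conditions:

* **(a)** $d(A_i)\subseteq A_1$;
* **(b)** $A_i$ is admissible, and for each $f\in A_i$ there is $k$ with $d^k(f)\in A_1$.

Then $\delta N(C;A_1,\dots,A_n)\to\langle A_1,\dots,A_n\rangle$ is a categorical equivalence.

**Theorem 1.2.** Let $A_1,\dots,A_n$ be admissible, and suppose that the members of $A_2,\dots,A_n$ are truncated. Put $E=\langle A_1,\dots,A_n\rangle$. Then $\delta N^{\rm cart}(C;A_1,\dots,A_n)\to E$ is a categorical equivalence.

More generally, let $F_1,\dots,F_r$ be classes closed under base change along members of $E$. Then
$$\delta N^{\rm cart}(C;A_1,\dots,A_n,F_1,\dots,F_r)\to\delta N^{\rm cart}(C;E,F_1,\dots,F_r)$$
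is a categorical equivalence. This remains true after reversing any of the last $r$ directions.

In Zheng's setting we obtain necessary and sufficient conditions. Here $\mathcal{GD}$ denotes his 2-category of gluing data.

**Corollary 1.3.** Let $\mathcal A_1,\dots,\mathcal A_n$, $n\ge2$, be admissible locally full sub-2-categories of a (2,1)-category $\mathcal C$.

1. The descent 2-functor $\mathrm{PsFun}(\mathcal C,\mathcal D)\to\mathcal{GD}_{\mathcal A_1,\dots,\mathcal A_n}(\mathcal C,\mathcal D)$ is a 2-equivalence for every 2-category $\mathcal D$ if and only if the $\mathcal A_i$ generate $\mathcal C$.
2. Let $n\geq3$, and let $\mathcal B\supseteq\mathcal A_1\cup\mathcal A_2$ be admissible. Then $\mathcal{GD}_{\mathcal B,\mathcal A_3,\dots,\mathcal A_n}(\mathcal C,\mathcal D)\to\mathcal{GD}_{\mathcal A_1,\dots,\mathcal A_n}(\mathcal C,\mathcal D)$ is a 2-equivalence for every $\mathcal D$ if and only if $\mathcal B\subseteq\langle\mathcal A_1,\dots,\mathcal A_n\rangle$.

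Thus, for admissible classes, Zheng's factorization and intersection hypotheses are all unnecessary. Our last theorem shows that when (F) does hold, his weak hypothesis (P) already gives full coherence.

**Theorem 1.4.** If classes $A,B$ in an ∞-category $C$ satisfy (F) and (P), then $\delta N(C;A,B)\to C$ is a categorical equivalence.

Two points limit the comparison with [Z]. First, our classes always contain the equivalences, which [Z, Theorem 0.1] does not require. Second, [Z, Theorem 5.7] allows some non-admissible classes, so Corollary 1.3 does not contain every case of it. Section 7 shows that none of the three kinds of hypothesis in Theorem 1.1 (base change, diagonals, finiteness) can be deleted.

### Examples

* On all schemes, or all algebraic stacks, Theorem 1.1 glues the proper, the étale and the separated smooth morphisms. No compactification theorem is needed.
* On finite groupoids, let $A_i$ consist of the functors whose kernels on automorphism groups are $p_i$-groups, for distinct primes $p_1,\dots,p_n$. These classes are admissible. The class $E$ contains $BG\to *$ for every solvable $\{p_1,\dots,p_n\}$-group $G$. Any factorization of this map has length at least the Fitting length of $G$, which is unbounded for $n\ge2$.
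* In Theorem 1.2, take $r=1$ and $F_1=C$, and reverse the last direction. The target is then the model in [LZ] for the ∞-category of correspondences. So the gluing step in the Liu–Zheng construction of $f_!$ works for arbitrary finite composites of "open" and "proper" maps.
* Theorem 1.4 applies to quasi-projective schemes over a field with local complete intersection morphisms. Here $A$ consists of the regular closed immersions and $B$ of the smooth morphisms.

### Method

We reduce gluing to the statement that an initial object stays initial. Taking graphs reduces this statement to sections; the use of graphs and diagonals to compare long factorizations is Nayak's idea. A section is a base change of a diagonal. This allows an induction on iterated diagonals, in which the theorem for *diagram categories* supplies the coherence at the next stage. The technique of assembling contractible spaces of choices, and induction on truncation level, both appear in [LZ].

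## 2. Preliminaries

Write $LS$ for a functorial fibrant replacement of $S$ in the Joyal model structure. We use three standard facts.

* **(S1)** For an $n$-simplicial set $\mathcal X$, the ∞-category $L\delta\mathcal X$ is the colimit in $\mathrm{Cat}_\infty$ of the products $\Delta^{m_1}\times\dots\times\Delta^{m_n}$, indexed by the category of multisimplices of $\mathcal X$. To see this, write $\mathcal X$ as a colimit of representable presheaves of spaces, restrict to the diagonal, and apply the localization from simplicial spaces to $\mathrm{Cat}_\infty$ [JT].
* **(S2)** Categorical equivalences are closed under finite products and filtered colimits. The diagonal of a levelwise categorical equivalence of bisimplicial sets is a categorical equivalence.
* **(S3)** Pullback along a left or right fibration preserves categorical equivalences [L, 3.3.1.3].

**Lemma 2.1.**

1. Whenever the relevant pullbacks exist, $d(gf)$ is the composite of $d(f)$ and a base change of $d(g)$, and every section of $g$ is a base change of $d(g)$. In particular, if the $A_i$ are stable and their diagonals lie in $E=\langle A_1,\dots,A_n\rangle$, then $E$ is admissible.
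2. An admissible class $A$, viewed as a subcategory, has pullbacks, and $A\to C$ preserves and reflects them.
3. Suppose that $C$ has pullbacks and $H$ is admissible. A map of cospans that is pointwise in $H$ induces a member of $H$ on pullbacks. The classes $H_k=\{f:d^k(f)\in H\}$, $k\ge0$, are admissible and increasing.

*Proof.* (1) For $X\to Y\to Z$, the map $X\times_YX\to X\times_ZX$ is a base change of $Y\to Y\times_ZY$. A section $s$ of $g$ is the base change of $d(g)$ along $(\mathrm{id},sg)$.

(2) If $g,gf\in A$, then $f\in A$, because $f$ is a base change of $d(g)$ followed by a base change of $gf$. Hence the pullback in $C$ of a cospan in $A$ is also its pullback in $A$.

(3) Each map in
$$X\times_ZY\to X\times_{Z'}Y\to X'\times_{Z'}Y\to X'\times_{Z'}Y'$$
is a base change of $d(Z\to Z')$, of $X\to X'$, or of $Y\to Y'$. The assertion about $H_k$ follows inductively from (1), since diagonals commute with base change. ∎

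## 3. Tilings and cones

Fix $n$. A *box* is a product $K=K_1\times\dots\times K_n$ of simplicial sets, together with this decomposition. Maps and products of boxes are formed factor by factor. A *grid* is a box whose factors are simplices. Let $I_i$ be the grid with $\Delta^1$ in position $i$ and points elsewhere.

A *tiling* $\mathcal X$ of $C$ is a collection of functors from grids to $C$, called *tiles*. It must contain all objects, and be closed under restriction along maps of grids and under equivalence of functors. Thus $\mathcal X$ is an $n$-simplicial set. Both $N$ and $N^{\rm cart}$ are tilings. Put $G\mathcal X=L\delta\mathcal X$.

A map $K\to C$ from a box is *tiled* if its restriction along every box map from a grid is a tile. It then induces a map $K\to\delta\mathcal X$. An *$i$-arrow* is a tile $I_i\to C$, and an *arrow* is an $i$-arrow for some $i$. The core of $C$, placed in direction $i$, is tiled. So equivalences are $i$-arrows and are invertible in $G\mathcal X$.

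We use two constructions.

* For a functor $D\to C$, let $\mathcal X|D$ consist of the grids in $D$ whose images are tiles.
* For a grid $P$, let $C^P\subseteq\mathrm{Fun}(P,C)$ be the full subcategory of tiles. It has a tiling $\mathcal X^P$ in which $K\to C^P$ is tiled exactly when $K\times P\to C$ is tiled. Its $i$-arrows are called *$i$-transformations*.

Evaluation gives a map
$$\delta(\mathcal X^P)\to\mathrm{Fun}(P,G\mathcal X),\tag{3.1}$$
which is strictly natural in $P$.

Call $\mathcal X$ *faithful* if all homotopy fibres of the maps $\mathrm{Map}_{G\mathcal X}(x,y)\to\mathrm{Map}_C(x,y)$ are empty or contractible. Let $E$ be the class generated by the arrows. The fibre over $f$ is nonempty exactly when $f\in E$. Therefore **$\mathcal X$ is faithful if and only if $\delta\mathcal X\to E$ is a categorical equivalence.**

For $f\colon x\to y$, let $D_f=(C_{/y})_{f/}$ be the ∞-category of factorizations of $f$. It has an initial object $0=(x\to x\to y)$ and a terminal object $1=(x\to y\to y)$. A factorization in $C$ of the image of a morphism of $D_f$ lifts to $D_f$. The projection $D_f\to C$ creates pullbacks.

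**Lemma 3.1.** The fibre of $\mathrm{Map}_{G\mathcal X}(x,y)\to\mathrm{Map}_C(x,y)$ over $f$ is equivalent to $\mathrm{Map}_{G(\mathcal X|D_f)}(0,1)$.

*Proof.* For a simplicial subset $S\subseteq\Delta^m$, let $S^{[n]}\subseteq(\Delta^m)^n$ be the union of the $F^n$ over the faces $F$ of $S$. Embed $S$ diagonally. We show by induction on the number of faces that $S\subseteq S^{[n]}$ is left anodyne. Recall that if $u$ and $vu$ are left anodyne and $v$ is a monomorphism, then $v$ is left anodyne [L, 4.1.1.3].

The empty case is trivial. Otherwise, remove the interior of a maximal face $F$ from $S$ to obtain $S'$. The inclusion $F\subseteq F^n$ is left anodyne, since it preserves the initial vertex. By induction, so is $F\subseteq F\cup(\partial F)^{[n]}$. Hence
$$F\cup(\partial F)^{[n]}\subseteq F^n\tag{3.2}$$
is left anodyne. The two inclusions $S\subseteq S\cup S'^{[n]}\subseteq S^{[n]}$ are pushouts of $S'\subseteq S'^{[n]}$ and of (3.2), respectively. This completes the induction. Dually, (3.2) is right anodyne.

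The projection $D_f\to C$ is a composite of a left and a right fibration, so it has the right lifting property against (3.2). It follows that
$$\delta(\mathcal X|D_f)\to\delta\mathcal X\times_CD_f$$
is a trivial fibration. By (S3), $G(\mathcal X|D_f)\simeq G\mathcal X\times_CD_f$. Now take mapping spaces, and use that $\mathrm{Map}_{D_f}(0,1)$ is contractible and maps to $f$. ∎

Let $\mathcal X$ be a tiling of an ∞-category $D$ with an initial object $0$, and put $G=G\mathcal X$. Let $D'\subseteq D$ be a full subcategory containing $0$. A *cone on $D'$* is a natural transformation $\varepsilon$ from the constant functor $0$ to the canonical map $\delta(\mathcal X|D')\to G$, such that $\varepsilon_0$ is invertible. We denote constant diagrams by their values.

Let $D_0\subseteq D$ be the full subcategory of objects that admit a morphism to $0$.

**Lemma 3.2.**

1. If there is a cone on $D$, then $0$ is initial in $G$.
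2. If $0\to X$ is a 1-transformation for every tile $X$ in $D'$, then there is a cone on $D'$.
3. Suppose we are given weakly contractible spaces $\Pi(X)$ and maps $\Pi(X)\to\mathrm{Map}_{\mathrm{Fun}(P,G)}(0,X)$, functorial in the tile $X\colon P\to D'$. Suppose that for the object $X=0$, the image contains an equivalence. Then there is a cone on $D'$.
4. Suppose that $D$ has finite products, that tiles are closed under pointwise products, and that $0\to1$ is a composite of arrows. If there is a cone on $D_0$, then there is a cone on $D$.

*Proof.* (1) The cone extends to a transformation $\varepsilon\colon0\Rightarrow\mathrm{id}_G$. Precomposition with $\varepsilon_0$ is a self-equivalence of $\mathrm{Map}_G(0,z)$. By naturality it is homotopic to the constant map with value $\varepsilon_z$. So this space is contractible.

(2) Choose a transformation $\theta\colon0\Rightarrow\mathrm{id}_D$. Placing its interval in direction 1 gives a map $\Delta^1\times\delta(\mathcal X|D')\to\delta\mathcal X$. This is a cone, because $\theta_0$ is an equivalence.

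(3) By (S1), the space of transformations from $0$ to $\delta(\mathcal X|D')\to G$ is $\lim_X\mathrm{Map}_{\mathrm{Fun}(P,G)}(0,X)$. It receives a map from the contractible space $\lim_X\Pi(X)$. The resulting transformation is invertible at $0$, because $\Pi(0)$ is connected.

(4) The product functor induces a map $\delta\mathcal X\times\delta\mathcal X\to\delta\mathcal X$. Choose arrows $0=z_0\to\dots\to z_r=1$, and put $R_j=z_j\times-$. These arrows, and the natural equivalence $1\times-\simeq\mathrm{id}$, give transformations of maps $\delta\mathcal X\to\delta\mathcal X$:
$$R_0\Rightarrow R_1\Rightarrow\dots\Rightarrow R_r\Rightarrow\mathrm{id}.$$
The map $R_0$ lands in $\delta(\mathcal X|D_0)$. So a cone $\varepsilon$ on $D_0$ gives a transformation $0\Rightarrow R_0$. Let $\eta\colon0\Rightarrow\mathrm{id}$ be the composite in $G$.

The component $\eta_0$ is $\varepsilon_{0\times0}$ followed by the path
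$$z_0\times0\to z_1\times0\to\dots\to z_r\times0\to0 .$$
This whole path lies in $\delta(\mathcal X|D_0)$. Naturality of $\varepsilon$ therefore gives $\eta_0\simeq\varepsilon_0$, which is invertible. ∎

## 4. Proofs of Theorems 1.1 and 1.2

We first treat the case in which one diagonal suffices.

**Proposition 4.1.** If $A_1,\dots,A_n$ are stable and $d(A_i)\subseteq A_1$ for all $i$, then $N(C;A_1,\dots,A_n)$ is faithful.

*Proof.* By Lemma 2.1, the generated class $E$ is admissible, $d(E)\subseteq A_1$, and we may replace $C$ by $E$.

Fix $f\colon x\to y$. Then $D=D_f$ has finite products, given by fibre products over $y$, and $0\to1$ is a composite of arrows. If $u,v$ are $i$-arrows of $D$, then so is $u\times v=(u\times\mathrm{id})(\mathrm{id}\times v)$. Hence tiles are closed under products.

For $z\in D_0$, the morphism $0\to z$ is a section. So its image lies in $A_1$, by Lemma 2.1(1). Thus $0\to X$ is a 1-transformation for every tile $X$ in $D_0$. Apply parts (2), (4) and (1) of Lemma 3.2, and then Lemma 3.1. ∎

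The next theorem is the main step.

**Theorem 4.2.** Let $C$ have pullbacks, let $\mathcal X$ be a tiling of $C$, and let $H$ be an admissible class. Assume:

* **(T1)** For every grid $P$, the tiles are closed under pullbacks in $\mathrm{Fun}(P,C)$.
* **(T2)** The 1-transformations are closed under composition, and include every transformation between tiles that is pointwise in $H$.
* **(T3)** Every $i$-arrow with $i\ge2$ lies in $H_k$ for some $k$.

Then $\mathcal X$ is faithful.

*Proof.* **Step 1: permanence of the hypotheses.** Conditions (T1) and (T2) extend from grids to arbitrary boxes, since being tiled is tested on grids. They therefore pass to $(C^P,\mathcal X^P)$, with the class of transformations that are pointwise in $H$. They also pass to $(D_f,\mathcal X|D_f)$, with the inverse image of $H$.

By (T1), the $i$-arrows are closed under base change and diagonals. Indeed, for an $i$-arrow $a\colon u\to v$ and a morphism $w\to v$, we have in $\mathrm{Fun}(I_i,C)$
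$$(u\times_vw\to w)=a\times_{\mathrm{id}_v}\mathrm{id}_w,\qquad d(a)=\mathrm{id}_u\times_a\mathrm{id}_u .$$
Consequently the class $E$ generated by the arrows is admissible. It contains $H$ by (T2). By Lemma 2.1(2), the hypotheses survive replacing $C$ by $E$.

**Step 2: reduction to a uniform bound.** Let $\mathcal X_k\subseteq\mathcal X$ consist of the tiles whose edges in directions $\ge2$ lie in $H_k$. This tiling satisfies (T1), by Lemma 2.1(3). It also satisfies (T2), because every edge of $P\times I_1$ in a direction $\ge2$ lies in one of the two copies of $P$.

By (T3), $\mathcal X$ is the increasing union of the $\mathcal X_k$. By (S2), it suffices to treat the case $\mathcal X=\mathcal X_k$. We do this by induction on $k$, for all triples $(C,\mathcal X,H)$ simultaneously.

Replace $C$ by $E$, fix $f$, and put $D=D_f$. We write $\mathcal X$ also for the induced tiling of $D$. Every morphism of $D$ is a composite of arrows. Moreover $D$ has finite products, and tiles are closed under them by (T1). By Lemmas 3.1 and 3.2, it suffices to construct a cone on $D_0$.

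**Step 3: factoring the section.** Let $X\colon P\to D_0$ be a tile, where $P=\prod_i\Delta^{m_i}$. The transformation from the identity of $\Delta^{m_i}$ to its last vertex defines a box map $P\times I_i\to P$. Using these maps for $i=1,\dots,n$ in turn, we obtain a composite of arrows of $\mathcal X^P$ from $X$ to the constant diagram $X(m_1,\dots,m_n)$.

This object of $D_0$ maps to $0$ by a composite of arrows. We thus obtain a morphism $\rho\colon X\to0$ in $D^P$ that is a composite of arrows of $\mathcal X^P$.

The constant diagram $0$ is initial in $D^P$. So the unique morphism $s\colon0\to X$ is a section of $\rho$. By Lemma 2.1(1), $s$ is a composite of base changes of diagonals of arrows of $\mathcal X^P$. By Step 1, a factor that comes from an $i$-arrow is again an $i$-arrow. If $i\ge2$, this factor is pointwise in $H_{k-1}$ when $k\geq1$, and pointwise in $H$ when $k=0$.

**Step 4: the cone.** If $k=0$, then (T2) shows that $s$ is a 1-transformation. Lemma 3.2(2) gives the cone.

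Now let $k\ge1$, and put $\mathcal Y(P)=(\mathcal X^P)_{k-1}$. By Steps 1 and 2 and the induction hypothesis, $\mathcal Y(P)$ is a faithful tiling of $D^P$. By Step 3, $s$ is a composite of its arrows. Since $\mathrm{Map}_{D^P}(0,X)$ is contractible, so is
$$\Pi(X):=\mathrm{Map}_{G\mathcal Y(P)}(0,X).$$
A map of grids $P'\to P$ induces a restriction map $\mathcal Y(P)\to\mathcal Y(P')$, strictly functorially. Hence (3.1) gives maps $\Pi(X)\to\mathrm{Map}_{\mathrm{Fun}(P,G\mathcal X)}(0,X)$ that are functorial in the tile $X$. The space $\Pi(0)$ contains the identity. Lemma 3.2(3) gives the cone. ∎

### Proof of Theorem 1.1

The generated class $E$ is admissible, so we may assume that $C=E$ and that $C$ has pullbacks. Reorder the indices $\ge2$ so that $d(A_i)\subseteq A_1$ for $i\le m$, and (b) holds for $i>m$.

For a grid $Q$ in the directions $m+1,\dots,n$, let $C(Q)\subseteq\mathrm{Fun}(Q,C)$ be the full subcategory of tiles of $N(C;A_{m+1},\dots,A_n)$. It is closed under pullbacks, by Lemma 2.1(3).

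For $i\le m$, let $\hat A_i$ be the class of morphisms of $C(Q)$ that are pointwise in $A_i$. These classes are stable and have their diagonals in $\hat A_1$. So they generate an admissible class $B(Q)$, and Proposition 4.1 gives a categorical equivalence
$$\delta N(C(Q);\hat A_1,\dots,\hat A_m)\to B(Q).\tag{4.1}$$
Both sides are strictly functorial in $Q$.

Define a tiling $\mathcal Y$ of $C$ with $1+n-m$ directions as follows: $\Delta^l\times Q\to C$ is a tile if it is an $l$-simplex of $B(Q)$. By (4.1) and (S2), the map $\delta N(C;A_1,\dots,A_n)\to\delta\mathcal Y$ is a categorical equivalence over $C$.

It remains to apply Theorem 4.2 to $\mathcal Y$, with $H=A_1$.

* (T1) follows from Lemma 2.1(3), applied to the class $B(Q)$ in $C(Q)$.
* A transformation between tiles $\Delta^l\to C(Q)$ is a 1-transformation exactly when its $l+1$ components lie in $B(Q)$. This gives (T2).
* (T3) is hypothesis (b). ∎

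### Proof of Theorem 1.2

For the first assertion, replace $C$ by $E$. We apply Theorem 4.2 to $N^{\rm cart}$, with $H$ the class of equivalences.

* (T1) follows from Lemma 2.1(3) and the fact that limits commute.
* By pasting of pullbacks, a 1-transformation is a transformation that is pointwise in $A_1$ and whose naturality squares in directions $\ge2$ are Cartesian. This gives (T2).
* (T3) is the truncatedness hypothesis.

For the second assertion, return to the original $C$, and fix a grid $Q$ in the last $r$ directions. Define a subcategory $C'\subseteq\mathrm{Fun}(Q,C)$. Its objects are the tiles of $N^{\rm cart}(C;F_1,\dots,F_r)$. Its morphisms are the Cartesian transformations with components in $E$.

Such a transformation into $Y$ is the pullback of its component at the last vertex. Every member of $E$ with the appropriate target occurs as this component, by the hypothesis on the $F_j$. Thus evaluation at the last vertex is a right fibration $C'\to E$.

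A right fibration is conservative, creates pullbacks and lifts factorizations. Hence the inverse images $A'_i$ of the $A_i$ are admissible and generate $C'$, and their members are truncated for $i\ge2$.

With the indices of $Q$ held fixed, the map in the theorem is
$$\delta N^{\rm cart}(C';A'_1,\dots,A'_n)\to C'.$$
This is a categorical equivalence by the first assertion, so (S2) finishes the proof. Reversing some of the last $r$ directions does not change these levelwise maps. ∎

## 5. Proof of Theorem 1.4

Hypotheses (F) and (P) pass to $D=D_f$. Put $\mathcal X=N(D;A,B)$ and $G=G\mathcal X$. By Lemmas 3.1 and 3.2(1), it suffices to construct a cone on $D$. We extend the factorization of chains in [Z, §4] to arbitrary finite posets.

**Special transformations.** Let $Q$ be a finite poset. A *$B$-diagram* is a functor $X\colon Q\to D$ that sends all morphisms into $B$.

Given such an $X$, an element $q\in Q$, and a morphism $U\to X(q)$ in $B$, form $Y=X\times_{q_*X(q)}q_*U$. Here $q_*$ is right adjoint to evaluation at $q$. Explicitly,
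$$Y(p)=\begin{cases}X(p)\times_{X(q)}U&\text{if }p\le q,\\ X(p)&\text{otherwise.}\end{cases}$$
By (P), $Y$ exists and is a $B$-diagram, and $Y\to X$ is pointwise in $B$. Call a finite composite of such transformations *special*. We need two properties.

(i) *Every transformation $W\to X$ into a $B$-diagram factors as a transformation pointwise in $A$ followed by a special one.*

Treat the elements $q$ one at a time, larger elements first. Factor the current map at $q$ by (F), and perform the modification above. The map from $W$ lifts by adjunction, and the values at the elements already treated do not change.

(ii) *Let $Y\to X$ be special, and let $X'\to X$ be a map of $B$-diagrams that is pointwise in $B$. Then $Y\times_XX'$ is a $B$-diagram, and both projections are pointwise in $B$.*

For a single modification, $Y\times_XX'$ is the modification of $X'$ by $U\times_{X(q)}X'(q)\to X'(q)$. The general case follows by induction.

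**Resolutions.** Let $X\colon\Delta^m\times Q\to D$ be a functor whose rows $X(a,-)$ are $B$-diagrams. A *resolution* of $X$ is a transformation $Y\to X$, pointwise in $B$, such that the rows of $Y$ are $B$-diagrams and all the maps
$$0\to Y(0,q)\to\dots\to Y(m,q)$$
lie in $A$.

There is a resolution that is special on each row. To construct it, put $Y(-1,-)=0$ and apply (i) successively to the maps $Y(a-1,-)\to X(a,-)$.

Now let $X\colon P=\Delta^m\times\Delta^l\to D$ be a tile. Let $R(X)\subseteq\mathrm{Fun}(P,D)^{/X}$ be the subcategory whose objects are the resolutions and whose morphisms are pointwise in $B$.

*Claim: $R(X)$ is weakly contractible.* Fix a resolution $Y_0$ that is special on each row. Let $Y\colon K\to R(X)$ be a functor from a finite poset. Put $Z(k)=Y(k)\times_XY_0$, and regard $Z$ as a functor on $\Delta^m\times(\Delta^l\times K)$.

Its rows are $B$-diagrams. Along $\Delta^l$ this follows from (ii). Along $K$ it follows from (P), since $Z(k)=Y(k)\times_{Y(k')}Z(k')$ for $k\le k'$.

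A resolution of $Z$ therefore gives a functor $Y'\colon K\to R(X)$ with transformations $Y\leftarrow Y'\to Y_0$. So $Y$ is null-homotopic. Every map from a sphere to $|R(X)|$ is represented, after subdivision, by a functor from a finite poset. This proves the claim.

**The cone.** For a resolution $Y$, the map $0\to Y$ is a 1-transformation and $Y\to X$ is a 2-transformation. Fix $\theta\colon0\Rightarrow\mathrm{id}_D$. As $Y$ varies, these transformations give two maps $\Delta^1\times R(X)\to D^P$. Both are tiled if we place $R(X)$ in direction 2, and place $\Delta^1$ in direction 1 for the first map and in direction 2 for the second.

By (3.1), they combine into a map
$$R(X)\to\mathrm{Fun}(\Lambda^2_1,\mathrm{Fun}(P,G))$$
with constant endpoints $0$ and $X$. Restriction from $\Delta^2$ to $\Lambda^2_1$ is a trivial fibration onto the target. Let $\Pi(X)\to R(X)$ be its pullback.

Then $\Pi(X)$ is weakly contractible, and the long edge of $\Delta^2$ maps it to $\mathrm{Map}_{\mathrm{Fun}(P,G)}(0,X)$. All of this is strictly functorial in the tile $X$. For $X=0$, the identity resolution gives an equivalence. Lemma 3.2(3) gives the cone. ∎

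## 6. Pseudofunctors

Let $\mathcal C$ be a (2,1)-category and $C$ its Duskin nerve. Pullbacks in $C$ are pseudo fibre products. Maps from a poset to $C$ are strictly unital pseudofunctors. Let $\mathcal A_1,\dots,\mathcal A_n$, $n\ge2$, correspond to classes $A_i$. Below we identify (2,1)-categories with their nerves.

Zheng constructs a (2,1)-category
$$\mathcal E(\mathcal C)=\mathcal L\mathcal T_n\mathbb Q_{\mathcal A_1,\dots,\mathcal A_n}\mathcal C$$
such that 2-functors out of it are exactly gluing data [Z, Definitions 2.13 and 2.27]. It has the same objects as $\mathcal C$. Its morphisms are words in the $\mathcal A_i$. Its 2-cells are generated by unit cells, composition cells and square cells.

By [Z, Propositions 2.15 and 2.28], descent is a 2-equivalence for every target if and only if the composition 2-functor $\pi\colon\mathcal E(\mathcal C)\to\mathcal C$ is a biequivalence.

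**Lemma 6.1.** If $\delta N(C;A_1,\dots,A_n)\to C$ is a categorical equivalence, then $\pi$ is a biequivalence.

*Proof.* Regard a grid $P$ as a poset with its $n$ coordinate subcategories. Then $\pi_P\colon\mathcal E(P)\to P$ is a biequivalence. This follows from [Z, Theorems 0.1 and 5.7] by merging the coordinates one at a time: all classes involved are admissible, (F) is clear, and the required intersections are trivial.

A tile $X\colon P\to C$ pulls back gluing data, as described in [Z, Remarks 4.1 and 5.1]. It therefore induces a 2-functor $X_*\colon\mathcal E(P)\to\mathcal E(\mathcal C)$, strictly compatible with maps of grids. The composition constraints of $X$ identify $\pi X_*$ with $X\pi_P$, again compatibly with maps of grids. By (S1), we obtain a functor
$$u\colon L\delta N\simeq\operatorname*{colim}_XP\simeq\operatorname*{colim}_X\mathcal E(P)\longrightarrow\mathcal E(\mathcal C)$$
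such that $\pi u$ is the canonical equivalence. In particular, the mapping spaces of the source are 1-types, and $u$ is faithful on mapping groupoids.

Each letter of a word $w$ is a tile $I_i\to C$, and so has a specified lift along $u$. Composing these lifts gives a lift $\tilde w$ of $w$.

Each generating 2-cell $w\Rightarrow w'$ is the image under some $X_*$ of a 2-cell of $\mathcal E(P)$. Here $P$ is a point, a 2-simplex in one direction, or a square. The colimit cocone identifies the letters in $\mathcal E(P)$ with their specified lifts. So the cell lifts to a 2-cell $\tilde w\Rightarrow\tilde w'$. The same then holds for inverses, whiskerings and composites of generators.

Thus $u$ is also essentially surjective and full on mapping groupoids. It is surjective on objects, so it is an equivalence. Hence $\pi$ is an equivalence. ∎

*Proof of Corollary 1.3.* (1) All members of the $\mathcal A_i$ are truncated, so hypothesis (b) holds. If the $\mathcal A_i$ generate, apply Theorem 1.1 and Lemma 6.1. Conversely, if $\pi$ is a biequivalence, then every morphism is isomorphic to the composite of a word.

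(2) Suppose that $\mathcal B\subseteq\langle\mathcal A_1,\dots,\mathcal A_n\rangle$. Then the two families generate the same subcategory. Replacing $\mathcal C$ by it changes neither 2-category of gluing data. Now use (1) and two-out-of-three.

Conversely, suppose that the comparison is always a 2-equivalence. By [Z, Proposition 3.8], it comes from a biequivalence between the two 2-categories of words. So every member of $\mathcal B$ is isomorphic to a composite of members of the $\mathcal A_i$. ∎

## 7. The hypotheses cannot be deleted

Let $c_i\colon A_i\to\mathbb Z$ be functions that are additive under composition and vanish on equivalences. Suppose that they agree on opposite sides of every square in two distinct directions. Summing along edge paths then defines a map $\delta N\to B\mathbb Z$. If two words have the same composite in $C$ but different sums, then neither $N$ nor $N^{\rm cart}$ is faithful.

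**Finiteness.** Let $C=\mathrm{Perf}(\mathbb P^1_k)$, for a field $k$. Let $A_1$ consist of the maps whose cofibre lies in the thick subcategory generated by $\mathcal O$. Let $A_2$ consist of the maps whose cofibre has finite support. Both classes are admissible.

The two thick subcategories have zero intersection, so every $(A_1,A_2)$-square is Cartesian. Put $c_1=0$. Let $c_2(f)$ be the alternating sum of the lengths, at the point $0$, of the cohomology sheaves of $\mathrm{cofib}(f)$.

Consider the two words $\mathcal O(-1)\to\mathcal O\to0$ defined by the points $0$ and $\infty$. They have the same composite, but their sums are $1$ and $0$.

So the finiteness condition in (b), and truncatedness in Theorem 1.2, cannot be omitted. Here $A_1\cap A_2$ consists of equivalences. Thus truncatedness of the intersection, which suffices under (F), does not suffice without it. Related $K$-theoretic obstructions appear in [Fi].

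**Diagonals.** Let $C$ be the category of linear maps $X=(X_1\to X_0)$ between finite-dimensional $k$-vector spaces. This abelian category is hereditary, and its projective objects are the injective linear maps. Consider three stable classes:

* $A_1$: the monomorphisms with projective cokernel;
* $A_2$: the epimorphisms with kernel of the form $(0\to V)$;
* $A_3$: the epimorphisms with kernel of the form $(V\to0)$.

The class $A_1$ is admissible, $A_2$ satisfies (a), and all morphisms are truncated. Put $c_1=c_2=0$ and
$$c_3(X\to Y)=\dim X_1-\dim Y_1=\dim\ker(X_1\to X_0)-\dim\ker(Y_1\to Y_0).$$
Members of $A_2$ preserve $\dim X_1$, and members of $A_1$ preserve $\dim\ker(X_1\to X_0)$. So the condition on squares holds. The word
$$0\to(k=k)\to(k\to0)\to0$$
composes to the identity but has sum $1$. Hence the diagonal condition on $A_3$ cannot be omitted.

**Base change.** Take the six-element lattice formed by two chains $x<a<b<y$ and $x<a'<b'<y$. Assign the three edges of each chain to $A_1,A_2,A_1$, in that order. All diagonals are identities, and all $(A_1,A_2)$-squares are degenerate. Give the edge $x\to a$ the value $1$ and all other edges the value $0$. This separates the two words from $x$ to $y$, so stability cannot be omitted.
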